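\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\HW}{\mathrm{HW}}

\begin{document}

\title[On hypersurfaces and motives with good reduction]{On hypersurfaces and motives with everywhere good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in all sufficiently large dimensions, the middle Hodge numbers of every smooth hypersurface of degree at least three are those of a motive over $\bQ$ with rational coefficients and everywhere good reduction. This answers two questions of Chenevier in that range. We also raise his conditional lower bound for the dimension of a smooth hypersurface over $\bZ$.
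\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n,d\geq3$, and let $Z\subset\bP^{n-1}$ be a smooth hypersurface of degree $d$. It is not known whether $Z$ can ever be given by an integral equation which remains smooth modulo every prime. If it can, then $H^{n-2}(Z)$ is a motive over $\bQ$ with everywhere good reduction. Chenevier \cite[Section 1.4]{Ch} asked whether at least such a motive exists. His two questions are the following.

\begin{question}\label{question}
Let $n,d\geq3$.
\begin{enumerate}
\item Is there a pure effective motive $M$ over $\bQ$ of weight $n-2$, with coefficients in $\overline\bQ$ and everywhere good reduction, whose Hodge numbers are those of $H^{n-2}(Z)$?
\item Can $M$ be chosen with coefficients in $\bQ$, and with a non-degenerate $(-1)^n$-symmetric pairing $M\otimes M\to\bQ(2-n)$?
\end{enumerate}
\end{question}

We normalize completed $L$-functions to have center $\frac12$, and we set $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Call a function $\Lambda(s)$ \emph{nice of rank $r$} if it is meromorphic on $\bC$, if $\Lambda(1-s)=\pm\Lambda(s)$, and if $\Lambda(s)\xi(s)^{-r}$ is entire and bounded in vertical strips. For $Z$ smooth over $\bZ$, the Hasse-Weil conjecture $\HW(Z)$ says that the completed $L$-function of $H^{n-2}(Z)$ is nice of rank $r_Z$. Here $r_Z$ is the dimension of the span of the classes of algebraic cycles defined over $\bQ$.

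Abrashkin \cite{A} and Fontaine \cite{F} showed that no curve of positive genus is smooth and proper over $\bZ$, which excludes $n=3$. Chenevier \cite[Section 1.2]{Ch} proved that, if $Z$ is smooth over $\bZ$ and $\HW(Z)$ holds, then
\begin{equation}\label{chbound}
\frac{n(d-2)}d>555.6408,\qquad\text{and}\qquad\frac{n(d-2)}d>661.168\quad\text{if $n$ is odd}.
\end{equation}
In the opposite direction, he constructed level one automorphic representations with the weights required by Question \ref{question}, for all odd $n\geq11139$ and all $d$. For each such $n$, he obtained rational Satake parameters for infinitely many $d$. He also found an automorphic example with $(n,d)=(2773,3)$. These constructions involve cusp forms of higher rank, and the passage to motives is left conjectural in \cite{Ch}.

Our main result gives an unconditional answer to both parts of Question \ref{question}, for all $d$ and all large $n$ of either parity.

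\begin{proposition}\label{main}
There is an absolute constant $n_0$ with the following property. For all $n\geq n_0$ and $d\geq3$, there is an effective Chow motive $M$ over $\bQ$, with coefficients in $\bQ$ and pure of weight $n-2$, such that:
\begin{enumerate}
\item $M$ has the Hodge numbers of $H^{n-2}(Z)$;
\item $M$ has everywhere good reduction, and is a summand of the motive of the generic fiber of a smooth proper Deligne-Mumford stack over $\bZ$;
\item $M$ has a non-degenerate $(-1)^n$-symmetric pairing $M\otimes M\to\bQ(2-n)$;
\item the completed $L$-function of $M$ is nice, of rank equal to the number of Tate summands of $M$.
\end{enumerate}
\end{proposition}

We do not compute $n_0$, and Question \ref{question} remains open for intermediate $n$.

The proof has two cases: (i) $n$ is odd; (ii) $n$ is even. In the case (i), we follow \cite{Ch} in using elliptic cusp forms of level one for the bulk of $M$. Two difficulties arise. There are no cusp forms of certain small weights, and the rational motive attached to a large weight contributes Hodge numbers only in large blocks. We overcome both with tensor products and symmetric powers of the cusp forms of weights $12$, $16$, $18$ and $20$. In the case (ii), we divide by the Hodge polynomial of Ramanujan's form $\Delta$, and we apply the method of the case (i) to the quotient.

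By Proposition \ref{main}, the Hodge numbers and the Hasse-Weil conjecture alone cannot exclude smooth hypersurfaces over $\bZ$ of large dimension. A hypersurface carries more information than this. The trace of Frobenius on its primitive cohomology is, up to sign, a number of points minus the known ambient contribution. At small primes, this trace is therefore negligible compared with the Betti number. We use this observation to improve \eqref{chbound}.

\begin{proposition}\label{bound}
Suppose that $Z$ is smooth over $\bZ$ and that $\HW(Z)$ holds. Then
\[
\frac{n(d-2)}d>750,\qquad\text{and}\qquad\frac{n(d-2)}d>1000\quad\text{if $n$ is odd}.
\]
Moreover, $n>1450$ if $d$ is larger than an absolute constant.
\end{proposition}

The new bound passes the automorphic example mentioned above, for which $n(d-2)/d=924+\frac13$.

\begin{corollary}
Assume the Hasse-Weil conjecture. Then no cubic hypersurface in $\bP^{2772}$ is smooth over $\bZ$, although a level one automorphic representation with its weights exists.
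\end{corollary}

We do not decide whether smooth hypersurfaces over $\bZ$ exist beyond these bounds.

Sections 2 and 3 contain the proof of Proposition \ref{main} in the cases (i) and (ii), respectively. Proposition \ref{bound} is proved in Section 4.

\section{Proof of the case (i)}

Until the last paragraph of this section, $n$ may have either parity. For $w\equiv n\pmod 2$, let $h(w)$ be the primitive Hodge number $h^{p,q}_{prim}(Z)$ with $p+q=n-2$ and $p-q=w$. By the formula of Hirzebruch and Griffiths (see \cite[Section 2.1]{Ch}),
\begin{equation}\label{hodge}
h(w)=\text{the coefficient of $x^{d(n+w)/2}$ in }(x+x^2+\cdots+x^{d-1})^n.
\end{equation}
We set
\begin{gather*}
b=\sum_wh(w)=\frac{(d-1)^n+(-1)^n(d-1)}d,\qquad v=\frac{n(d-2)}{3d},\\
\varphi(t)=\frac1b\sum_wh(w)\cos wt,\qquad\chi(t)=\frac{\sin\big((d-1)t/d\big)}{(d-1)\sin(t/d)}.
\end{gather*}
Note that $b\geq2^{n-2}$ and $n/9\leq v\leq n/3$. As explained in \cite{Ch}, the numbers $h(w)/b$ are close to a Gaussian of variance $v$. We need the following version of this fact, which is uniform in $d$.

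\begin{lemma}\label{fourier}
For $n\geq100$ and $|t|\leq\pi/2$, we have $\chi(t)>0$, and
\[
|\varphi(t)-\chi(t)^n|\leq6\Big(\frac89\Big)^n,\qquad
\Big(1-\frac{vt^4}{50}\Big)e^{-vt^2/2}\leq\chi(t)^n\leq e^{-vt^2/2}.
\]
\end{lemma}
\begin{proof}
We have $\chi(t)=\frac1{d-1}\sum_{k=1}^{d-1}e^{\sqrt{-1}\,t(2k-d)/d}$. Averaging over $d$-th roots of unity in \eqref{hodge}, we get
\[
\frac{db}{(d-1)^n}\varphi(t)=\sum_{m\bmod d}(-1)^{mn}\chi(t+\pi m)^n=\chi(t)^n+\eta(t),
\]
where $\eta$ collects the terms with $m\not\equiv0$. For $1\leq|m|\leq d/2$, we have
\[
|\chi(t+\pi m)|\leq\frac1{(d-1)\sin\big(\pi(2|m|-1)/2d\big)}.
\]
If $d\geq4$, this is at most $\frac89$ for $|m|=1$, and at most $\frac4{3(2|m|-1)}$ for $|m|\geq2$. If $d=3$, then $\chi(t)=\cos(t/3)$ and $|\chi(t\pm\pi)|\leq\frac{\sqrt3}2<\frac89$. So $|\eta|\leq3(8/9)^n$. Setting $t=0$ gives $db/(d-1)^n=1+\eta(0)$. Hence $\varphi-\chi^n=\eta-\eta(0)\varphi$, which proves the first estimate.

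For the second, let $\alpha=(d-1)/d$ and $\beta=1/d$. Write $\log(t/\sin t)=\sum_{k\geq1}\gamma_kt^{2k}$, where all $\gamma_k>0$ and $\gamma_1=\frac16$. Then
\[
-\log\chi(t)=\sum_{k\geq1}\gamma_k(\alpha^{2k}-\beta^{2k})t^{2k}.
\]
Since $\alpha^2+\beta^2\leq1$, we have $0\leq\alpha^{2k}-\beta^{2k}\leq\alpha^2-\beta^2=3v/n$. So
\[
\frac{vt^2}2\leq-n\log\chi(t)\leq3v\log\frac t{\sin t}\leq3v\Big(\frac{t^2}6+\frac{t^4}{150}\Big).
\]
By the positivity of the $\gamma_k$, the last inequality need only be checked at $t=\pi/2$, where it holds.
\end{proof}

Let $\ell\leq n-2$ be the largest integer with $h(\ell)\neq0$, and let $A=b\sqrt{2/(\pi v)}$. In Sections 2 and 3, all asymptotic statements refer to $n\to\infty$ and are uniform in $d$.

\begin{lemma}\label{shape}
The sequence $h(w)$ is log-concave, and is non-increasing in $|w|$. We have
\begin{equation}\label{tail}
h(w)\geq\binom n{33}\quad\text{for }|w|\leq\ell-22.
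\end{equation}
For large $n$ and all $w\equiv n\pmod2$, we have
\begin{equation}\label{local}
\big|h(w)/A-e^{-w^2/2v}\big|\leq1/v.
\end{equation}
In particular, $\ell\to\infty$.
\end{lemma}
\begin{proof}
The coefficients $c_k$ of $(1+x+\cdots+x^{d-2})^n$ are symmetric and log-concave, and $h(w)=c_k$ with $k=d(n-w)/2-n$. This gives the first assertion. If $0\leq w\leq\ell-22$, then $33\leq k\leq n(d-2)/2$, and so $c_k\geq c_{33}\geq\binom n{33}$.

Next, we have
\[
\frac{h(w)}b=\frac1\pi\int_{-\pi/2}^{\pi/2}\varphi(t)\cos wt\,dt.
\]
Replacing $\varphi(t)$ by $e^{-vt^2/2}$ and integrating over $\bR$ gives $\frac Abe^{-w^2/2v}$. By Lemma \ref{fourier}, the error is at most $\frac Ab\cdot\frac3{50v}$ plus a term which is exponentially small in $n$. This proves \eqref{local}.
\end{proof}

Now we introduce the motives. For odd $w\geq11$, let $S_w$ be the Chow motive with rational coefficients attached to the space of cusp forms of weight $w+1$ for $SL_2(\bZ)$ \cite{S}. It has everywhere good reduction, that is, its $l$-adic realization is unramified outside $l$ and crystalline at $l$. By \cite{CF}, it is the summand of the motive of $\overline{\mathcal M}_{1,w}$ cut out by the sign character of the symmetric group. So it is effective, and Poincar\'e duality gives a non-degenerate alternating pairing $S_w\otimes S_w\to\bQ(-w)$. Recall that $\overline{\mathcal M}_{1,w}$ is smooth and proper over $\bZ$.

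Let $\cP$ be the ring of Laurent polynomials in $x$ over $\bZ$ which are invariant under $x\mapsto x^{-1}$, and let $e_w=x^w+x^{-w}$. Then $1,e_1,e_2,\ldots$ is a basis of $\cP$. We write $\cP=\cP^{ev}\oplus\cP^{odd}$ according to the parity of the exponents. For $P\in\cP$, let $\|P\|$ be the largest absolute value of a coefficient of $P$.

The \emph{Hodge polynomial} of a pure motive is $\sum h^{p,q}x^{p-q}\in\cP$. That of $S_w$ is $s_we_w$, where $s_w$ is the dimension of the space of cusp forms. We have
\[
s_{11}=s_{15}=s_{17}=s_{19}=1,\qquad1\leq s_w\leq w\quad\text{for odd }w\geq15.
\]
Symmetric powers are understood in the sense of realizations. So if $s_u=1$, then $\Sym^aS_u$ has Hodge polynomial $x^{au}+x^{(a-2)u}+\cdots+x^{-au}$. We call the following motives \emph{basic}:
\begin{itemize}
\item[(a)] $\Sym^aS_{11}\otimes\Sym^{a'}S_{15}$ and $\Sym^aS_{17}\otimes\Sym^{a'}S_{19}$, for $a,a'\geq0$;
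\item[(b)] $S_w$, $S_{11}\otimes S_w$ and $S_{15}\otimes S_w$, for odd $w\geq17$;
\item[(c)] $\Sym^2S_u\otimes S_w$ and $\Sym^2S_u\otimes S_{11}\otimes S_w$, for $u\in\{11,15,19\}$ and odd $w\geq23$.
\end{itemize}
An element of $\cP$ is \emph{admissible} if it is a finite sum, with repetitions allowed, of Hodge polynomials of basic motives. Let
\[
H=\sum_wh(w)x^w.
\]

\begin{lemma}\label{reduction}
If $H$ is admissible, then there is a motive $M$ as in Proposition \ref{main}.
\end{lemma}
\begin{proof}
Write $H$ as the sum of the Hodge polynomials of basic motives $N_j$. The weight $w_j$ of $N_j$ is the degree of its Hodge polynomial. So $w_j\leq n-2$ and $w_j\equiv n\pmod2$. Let $M$ be the direct sum of the twists $N_j\big((w_j-n+2)/2\big)$, together with one copy of $\bQ((2-n)/2)$ if $n$ is even. Then $M$ is effective, and (1), (2) and (3) follow from the properties of the $S_w$.

For (4), we use three known results. All symmetric powers of a cuspidal eigenform of level one are cuspidal automorphic \cite{NT}. The tensor product of two such eigenforms of different weights is cuspidal automorphic on $GL_4$ \cite{R}. If $\pi,\pi'$ are non-isomorphic self-dual cuspidal representations of level one, then their completed Rankin-Selberg $L$-function is nice of rank zero (see \cite{Co,GS}).

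By the first two results, the completed $L$-function of a basic motive is a product of Rankin-Selberg $L$-functions. Unless the motive is trivial, the two representations in each factor have different ranks or different weights. The trivial motive contributes $\xi(s)$. This proves (4).
\end{proof}

The next lemma shows that there is no congruence obstruction to admissibility.

\begin{lemma}\label{generate}
The admissible polynomials generate $\cP$ as a group.
\end{lemma}
\begin{proof}
Let $\cP'$ be the group which they generate, and let $(u,u')$ be $(11,15)$ or $(17,19)$. The Hodge polynomial of $\Sym^aS_u$ is a monic polynomial of degree $a$ in $e_u$. So $\cP'$ contains the ring $\bZ[e_u,e_{u'}]$. In particular, it contains $e_ie_j=e_{i+j}+e_{i-j}$ for all $i\in u\bZ$ and $j\in u'\bZ$.

Given $w\in\bZ$, choose $w'$ with $w'\equiv-w\pmod{2u}$ and $w'\equiv w\pmod{2u'}$. Then both $e_w+e_{w'}$ and $e_{w+2uu'}+e_{w'}$ lie in $\cP'$. So the class of $e_w$ in $\cP/\cP'$ is periodic in $w$, with periods $330$ and $646$. Hence it depends only on the parity of $w$. Since $1$, $e_0=2$ and $e_{11}$ lie in $\cP'$, the lemma follows.
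\end{proof}

\begin{lemma}\label{reserve}
For each parity, there is a fixed $\Sigma\in\cP$ of that parity with the following property. If $K$ is a positive integer, and $R\in\cP$ has the same parity with $\deg R\leq150$ and $\|R\|\leq K$, then $K\Sigma+R$ is admissible.
\end{lemma}
\begin{proof}
By Lemma \ref{generate}, each basis element of the given parity and of degree at most $150$ can be written as $P_j-P_j'$, with $P_j$ and $P_j'$ admissible of that parity. Take $\Sigma=\sum_j(P_j+P_j')$.
\end{proof}

So it suffices to approximate by admissible polynomials, with an error of bounded degree and moderate size.

\begin{lemma}\label{approx}
Let $n\geq200$, and let $G=\sum_{w>0}g(w)e_w\in\cP^{odd}$ have degree $m\leq n$. Suppose that, for odd $w,w'>0$,
\begin{enumerate}
\item $g(w)\geq0$, and $g(w)\geq n^4$ if $w\leq m-22$;
\item $g(w)\geq\frac23g(w')$ if $w,w'\leq89$.
\end{enumerate}
Then $G=P+R$ with $P,R\in\cP^{odd}$, where $P$ and $e_{11}P$ are admissible, $\deg R\leq139$ and $\|R\|\leq n^4$.
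\end{lemma}
\begin{proof}
We subtract Hodge polynomials of basic motives from $G$ in three steps.

Firstly, let $W=\{1,3,5,7,9,13\}$. For $i\in W$ and $u\in\{11,15,19\}$, the Hodge polynomial of $\Sym^2S_u\otimes S_{i+2u}$ is
\[
s_{i+2u}(e_i+e_{i+2u}+e_{i+4u}).
\]
We subtract it $\lfloor g(i)/(3s_{i+2u})\rfloor$ times. Afterwards, the coefficient of $e_i$ lies between $0$ and $153$ for each $i\in W$. As $i$ varies, the indices $i+2u$ and $i+4u$ run injectively through parts of the six intervals
\[
[23,35],\quad[31,43],\quad[39,51],\quad[45,57],\quad[61,73],\quad[77,89].
\]
No integer lies in three of them. So any other coefficient decreases by at most $\frac23\max_{i\in W}g(i)$, and stays non-negative by (2). The coefficients in degrees above $89$ are unchanged.

Secondly, every odd $w\geq141$ can be written as $11a+15a'$ with $a,a'\geq0$. Let $T_w=\Sym^aS_{11}\otimes\Sym^{a'}S_{15}$. Its Hodge polynomial is $e_w$ plus terms of degree at most $w-22$, and its rank is at most $w^2$. We treat $w=m,m-2,\ldots,141$ in turn. Write the current coefficient of $e_w$ as $ks_w+k'$ with $0\leq k'<s_w$, and subtract $k$ copies of $S_w$ and $k'$ copies of $T_w$. The lower terms of all these copies of the $T_w$ lie in degrees at most $m-22$, and together they decrease any one coefficient by at most $n\cdot n\cdot n^2$. So (1) gives $k\geq0$ at each stage. We are left with a polynomial of degree at most $139$, whose coefficients are at least $-n^4$.

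Finally, for each odd $w\leq139$ outside $W$, we subtract copies of $S_w$ as long as the coefficient of $e_w$ is at least $s_w$. The remainder $R$ has $\|R\|\leq n^4$.

The polynomial $P=G-R$ is admissible by construction. The tensor product of $S_{11}$ with any motive used above is either basic, or has the Hodge polynomial of a sum of two basic motives of type (a), by the Clebsch-Gordan formula. So $e_{11}P$ is admissible too.
\end{proof}

Now let $n$ be odd and large, and let $\Sigma\in\cP^{odd}$ be as in Lemma \ref{reserve}. Note that $\Sigma$ is fixed, while $A$ grows exponentially with $n$. So by Lemma \ref{shape}, the polynomial $G=H-n^4\Sigma$ has degree $\ell$ and satisfies the assumptions of Lemma \ref{approx}. We obtain
\[
H=P+(n^4\Sigma+R),
\]
which is admissible by Lemma \ref{reserve}. By Lemma \ref{reduction}, this proves the case (i).

\section{Proof of the case (ii)}

We keep the above notation, and we let $n$ be even. The remainder of $H$ upon division by $e_{11}$ will be handled by the following lemma.

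\begin{lemma}\label{modulo}
Every element of $\cP^{ev}$ is congruent modulo $e_{11}\cP^{odd}$ to an admissible element of $\cP^{ev}$.
\end{lemma}
\begin{proof}
Let $y=e_1$, so that $\cP^{ev}=\bZ[y^2]$ and $\cP^{odd}=y\bZ[y^2]$. The group $Q=\cP^{ev}/e_{11}\cP^{odd}$ is free of rank $6$. Let $Q^+\subset Q$ be the monoid of classes of admissible polynomials.

It contains $1$. It also contains $-1$, since the Hodge polynomial of $\Sym^2S_{11}$ is $e_{11}^2-1$. For odd $w$, we have
\[
e_{15}e_w+e_{15}e_{w+22}=e_{11}\cdot e_{15}e_{w+11}\in e_{11}\cP^{odd}.
\]
So for every odd $w>0$, the motives $S_{15}\otimes S_{w+22}$ and $S_{15}\otimes S_{w+44}$ show that $Q^+$ contains a negative and a positive multiple of $e_{15}e_w$.

The greatest common divisor of $e_{11}$ and $e_{15}$ in $\bQ[y]$ is $y$. So $1$ and the $e_{15}e_w$ span $Q\otimes\bQ$. Hence $Q^+$ contains a subgroup of finite index in $Q$, and is itself a group. By Lemma \ref{generate}, $Q^+=Q$.
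\end{proof}

For odd $w>0$, we set
\[
g(w)=\sum_{j\geq0}(-1)^jh(w+11+22j),\qquad G=\sum_{w>0}g(w)e_w\in\cP^{odd}.
\]
For large $n$, the degree of $G$ is $\ell-11$.

\begin{lemma}\label{quotient}
We have $g(w)\geq0$ for all $w$, and for large $n$,
\[
g(w)\geq\frac1n\binom n{33}\quad\text{if }w\leq\ell-33.
\]
For fixed $w$, we have $g(w)=\frac A2+o(A)$.
\end{lemma}
\begin{proof}
Let $a_j=h(w+11+22j)$. This sequence is non-increasing, and so $g(w)\geq a_0-a_1\geq0$. Suppose that $w\leq\ell-33$. By log-concavity and \eqref{local}, for large $n$,
\[
\frac{a_1}{a_0}\leq\frac{h(22)}{h(0)}\leq\frac{e^{-242/v}+1/v}{1-1/v}\leq1-\frac1n.
\]
So $g(w)\geq a_0/n$, and the lower bound follows from \eqref{tail}.

For the last assertion, we write
\[
2g(w)-a_0=\sum_{k\geq0}(a_{2k}-2a_{2k+1}+a_{2k+2}).
\]
The second derivative of $w\mapsto e^{-w^2/2v}$ is bounded by $1/v$. So by \eqref{local}, each term is $O(A/v)$. Let $k_0=\lceil v^{3/4}\rceil$. The terms with $k<k_0$ contribute $O(Av^{-1/4})$. The $k$-th term has absolute value at most $a_{2k}-a_{2k+2}$. So the other terms contribute at most $a_{2k_0}$ in absolute value, which is $o(A)$ by \eqref{local}. Since $a_0=A+o(A)$, we are done.
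\end{proof}

For even $i\geq12$, the coefficient of $x^i$ in $e_{11}G$ is $g(i-11)+g(i+11)=h(i)$. For even $i$ with $0\leq i\leq10$, it is $g(11-i)+g(11+i)=h(i)+o(A)$, by Lemma \ref{quotient}. Let $\Sigma\in\cP^{ev}$ be as in Lemma \ref{reserve}. Then
\[
R_0=H-2n^4\Sigma-e_{11}G
\]
has bounded degree, and $\|R_0\|=o(A)$.

We apply Lemma \ref{modulo}, once and for all, to the finitely many basis elements which can occur in $R_0$ and to their negatives. Adding up the resulting expressions, we get
\[
R_0=P_0+e_{11}G_0,
\]
where $P_0$ is admissible, and $G_0\in\cP^{odd}$ has bounded degree with $\|G_0\|=o(A)$. By Lemma \ref{quotient}, $G+G_0$ satisfies the assumptions of Lemma \ref{approx} for large $n$. Write $G+G_0=P+R$ as in that lemma. Then
\[
H=P_0+e_{11}P+(2n^4\Sigma+e_{11}R).
\]
Since $\deg(e_{11}R)\leq150$ and $\|e_{11}R\|\leq2n^4$, all three terms are admissible. By Lemma \ref{reduction}, this proves the case (ii), and Proposition \ref{main} follows.

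\section{A bound of Chenevier}

In this section, $Z$ is smooth over $\bZ$ and satisfies $\HW(Z)$. By \eqref{chbound}, we have $v>185$ and $n>555$. As in \cite{Ch}, we combine the explicit formula with a Fourier comparison to the Gaussian. What is new here is the use of Lemma \ref{trace} to control the terms at the primes.

Let $\Lambda_0$ be the completed $L$-function of $H^{n-2}_{prim}(Z)$. It is nice of rank $r$, where $r=0$ for odd $n$ and $r=r_Z-1$ for even $n$. Its gamma factor is
\[
\Gamma_\bR(s)^{h^+}\Gamma_\bR(s+1)^{h^-}\prod_{w>0}\Gamma_\bC(s+w/2)^{h(w)}.
\]
Here $h^++h^-=h(0)$, with $h(0)=0$ for odd $n$. We have $r\leq h^+$, since cycles over $\bQ$ are real. For a prime power $q$, let $a_q$ be the trace of the $q$-Frobenius on the primitive cohomology, divided by $q^{(n-2)/2}$.

\begin{lemma}\label{trace}
$|a_q|\leq q^{n/2}$.
\end{lemma}
\begin{proof}
The Lefschetz trace formula gives
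\[
\#Z(\bF_q)=\#\bP^{n-2}(\bF_q)+(-1)^nq^{(n-2)/2}a_q.
\]
Since $0\leq\#Z(\bF_q)\leq\#\bP^{n-1}(\bF_q)$, the last term has absolute value at most $q^{n-1}$.
\end{proof}

For $\lambda>0$, we use Odlyzko's positive definite function
\[
f(x)=\Big(1-\frac{|x|}\lambda\Big)\cos\frac{\pi x}\lambda+\frac1\pi\sin\frac{\pi|x|}\lambda\quad\text{for }|x|\leq\lambda,
\]
extended by zero. It decreases from $1$ to $0$ on $[0,\lambda]$. We set
\begin{gather*}
I=\int_0^\infty f(x)\,dx=\frac{4\lambda}{\pi^2},\qquad
\kappa=\int_0^\infty\frac{f(x)\,dx}{2\cosh^2(x/2)}\leq\min\Big(1,\frac I2\Big),\\
J(w)=\log2\pi-\int_0^\infty\Big(\frac{e^{-x}}x-\frac{f(x)e^{-|w|x/2}}{\sinh x}\Big)dx.
\end{gather*}

\begin{lemma}\label{explicit}
With $q$ running over prime powers, we have
\[
\sum_wh(w)J(w)\leq4Ir+\kappa h^-+2\sum_{q<e^\lambda}q^{n/2}.
\]
\end{lemma}
\begin{proof}
Let $F(x)=f(x)/\cosh(x/2)$ and $\Phi(s)=\int_\bR F(x)e^{(s-1/2)x}dx$. The explicit formula for $\Lambda_0$ (see \cite[Section I]{M} and \cite{Ch}) reads
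\[
\sum_z\Phi(z)=2r\Phi(1)-2\sum_{q=p^k}\frac{a_q\log p}{\sqrt q}F(\log q)+E_\infty.
\]
Here $z$ runs over the zeros of $\Lambda_0$, and each factor $\Gamma_\bR(s+c)$ contributes
\[
-\log2\pi+\int_0^\infty\Big(\frac{e^{-x}}x-\frac{F(x)e^{(1/2-c)x}}{\sinh x}\Big)dx
\]
to $E_\infty$. Since $\Gamma_\bC(s)=\Gamma_\bR(s)\Gamma_\bR(s+1)$, we get
\[
E_\infty=-\sum_wh(w)J(w)+\kappa(h^--h^+).
\]
The zeros lie in the strip $0\leq\operatorname{Re}s\leq1$. There $\operatorname{Re}\Phi\geq0$, because $f$ is positive definite (see \cite{P}). Finally, $\Phi(1)=2I$, $0\leq F\leq1$ and $\log p\leq\sqrt q$. Now we apply Lemma \ref{trace}.
\end{proof}

To estimate the left-hand side, we introduce
\[
\Theta(x)=\begin{cases}
\dfrac1{\sinh(x/2)}+\arctan\sinh(x/2),&n\text{ odd},\\[2mm]
\coth(x/2),&n\text{ even},
\end{cases}
\qquad C=-\int_0^\lambda f'(x)\Theta(x)\,dx.
\]
Note that $\Theta(\infty)$ is $\pi/2$ for odd $n$ and $1$ for even $n$. Integration by parts gives
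\begin{equation}\label{C}
C=\Theta(\infty)+\int_0^\infty(1-f(x))(-\Theta'(x))\,dx.
\end{equation}
In particular, $C\to\Theta(\infty)$ as $\lambda\to\infty$. Let $\gamma$ be Euler's constant.

\begin{lemma}\label{kernel}
There is a function $\rho$ on $(0,\pi/2)$, with $-1\leq\rho\leq2C/\pi$, such that for all $w\equiv n\pmod2$,
\[
J(w)=\log(2\pi^2)+\gamma+\int_0^{\pi/2}\Big(\frac{\cos wt-1}t-\rho(t)\cos wt\Big)dt.
\]
\end{lemma}
\begin{proof}
Let $K(x,t)=\sum_{w\equiv n\,(2)}e^{-|w|x/2}\cos wt$. For odd and even $n$ respectively, it equals
\[
\frac{\sinh(x/2)\cos t}{\sinh^2(x/2)+\sin^2t},\qquad
\frac{\sinh(x/2)\cosh(x/2)}{\sinh^2(x/2)+\sin^2t}.
\]
So for $0\leq t\leq\pi/2$, we have $0\leq K(x,t)\leq K(x,0)=-\Theta'(x)\sinh x$. We define
\[
\rho(t)=\frac1t-\frac2\pi\int_0^\infty\frac{f(x)K(x,t)}{\sinh x}\,dx.
\]
Let $\rho_1$ be the same expression with $f$ replaced by $1$. We compute it in the variable $\sinh(x/2)$ for odd $n$, and in the variable $\coth(x/2)$ for even $n$. The respective results are
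\[
\rho_1(t)=\Big(\frac1t-\cot t\Big)+\frac{\cos t}{1+\sin t},\qquad
\rho_1(t)=\frac1t-\frac{1-2t/\pi}{\sin t\cos t}.
\]
The first function is positive and convex, with boundary values $1$ and $2/\pi$. The second lies between $\frac1t-\frac1{\sin t}$ and $2/\pi$. So $-1\leq\rho_1\leq\frac2\pi\Theta(\infty)$ in both cases. By \eqref{C}, we have $0\leq\rho-\rho_1\leq\frac2\pi(C-\Theta(\infty))$. This proves the bounds for $\rho$.

Fourier inversion gives $e^{-|w|x/2}=\frac2\pi\int_0^{\pi/2}K(x,t)\cos wt\,dt$. So for $w'\equiv n\pmod2$,
\[
J(w)-J(w')=\int_0^{\pi/2}(\cos wt-\cos w't)\Big(\frac1t-\rho(t)\Big)dt.
\]
As $w'\to+\infty$, we have
\[
J(w')=\log\frac{4\pi}{w'}+o(1),\qquad
\int_0^{\pi/2}\frac{1-\cos w't}t\,dt=\log\frac{\pi w'}2+\gamma+o(1).
\]
The required equality now follows from the Riemann-Lebesgue lemma.
\end{proof}

For $c>0$, we set
\[
B_c(v)=3.165-\frac12\log v-c\sqrt{\frac2{\pi v}}.
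\]
If $c\leq8$, this is a decreasing function of $v\geq185$.

\begin{lemma}\label{average}
If $C\leq6$, then $\frac1b\sum_wh(w)J(w)\geq B_C(v)$.
\end{lemma}
\begin{proof}
By Lemma \ref{kernel}, the left-hand side is
\[
\log(2\pi^2)+\gamma+\int_0^{\pi/2}\Big(\frac{\varphi(t)-1}t-\rho(t)\varphi(t)\Big)dt.
\]
Both $\varphi$ and $\chi^n$ are characteristic functions of probability measures on $[-n,n]$. So by Lemma \ref{fourier},
\[
|\varphi(t)-\chi(t)^n|\leq\min\big(2nt,\,6(8/9)^n\big).
\]
Since $n>555$, replacing $\varphi$ by $\chi^n$ changes the integral by less than $10^{-9}$. Lemma \ref{fourier} also gives
\begin{align*}
\int_0^{\pi/2}\frac{\chi(t)^n-1}t\,dt
&\geq\int_0^{\pi/2}\frac{e^{-vt^2/2}-1}t\,dt-\frac1{25v}\\
&\geq-\frac12\log\frac{\pi^2v}8-\frac\gamma2-\frac1{25v}-10^{-9},\\
\int_0^{\pi/2}\rho(t)\chi(t)^n\,dt
&\leq\frac{2C}\pi\int_0^\infty e^{-vt^2/2}\,dt=C\sqrt{\frac2{\pi v}}.
\end{align*}
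It remains to note that $\log(2\pi\sqrt8)+\frac\gamma2>3.166$ and $\frac1{25v}<0.0003$.
\end{proof}

To prove Proposition \ref{bound}, we first take $\lambda=\log4$. Then only $q=2,3$ occur in Lemma \ref{explicit}, and
\[
\frac2b\big(2^{n/2}+3^{n/2}\big)\leq16\Big(\frac34\Big)^{n/2}<10^{-9}.
\]
Moreover, $4Ir+\kappa h^-\leq4Ih(0)$. By Lemma \ref{fourier}, we have
\begin{equation}\label{middle}
\frac{h(0)}b\leq\sqrt{\frac2{\pi v}}+10^{-9}.
\end{equation}
From $-f'(x)=\frac\pi\lambda\big(1-\frac x\lambda\big)\sin\frac{\pi x}\lambda$ and $\int_0^\pi\frac{\sin x}xdx<1.85194$, we get
\begin{gather*}
-\int_0^\lambda\frac{2f'(x)}x\,dx=\frac1\lambda\Big(2\pi\int_0^\pi\frac{\sin x}x\,dx-4\Big)<5.5083,\\
-\int_0^\lambda xf'(x)\,dx=I<0.5619.
\end{gather*}

If $n$ is odd, then $\Theta(x)\leq\frac2x+\frac x2$, and so $C<5.79$. Lemmas \ref{explicit} and \ref{average} give $B_{5.79}(v)<10^{-8}$. Since $B_{5.79}(1000/3)>0.007$, we conclude that $3v>1000$.

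If $n$ is even, then $\Theta(x)\leq\frac2x+\frac x6$, and so $C<5.602$ and $C+4I<7.85$. The same lemmas and \eqref{middle} give $B_{7.85}(v)<10^{-8}$. Since $B_{7.85}(250)>0.008$, we conclude that $3v>750$.

For the last assertion, suppose that such hypersurfaces exist for a fixed $n\leq1450$ and arbitrarily large $d$. By Deligne's theorem \cite{D}, the $b$ normalized eigenvalues of Frobenius at $2$ on the primitive cohomology lie on the unit circle. By Lemma \ref{trace}, $a_{2^k}/b\to0$ as $d\to\infty$, for each $k\geq1$. So these eigenvalues become equidistributed, by Weyl's criterion. At least $r$ of them are equal to $1$, and hence $r/b\to0$.

Now fix $\lambda$ so large that $C\leq\Theta(\infty)+0.01$. We have $\kappa h^-\leq h(0)$, which vanishes for odd $n$. So Lemmas \ref{explicit} and \ref{average}, together with \eqref{middle}, give
\[
B_{2.01}(v)\leq10^{-9}+o(1)\quad\text{as }d\to\infty.
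\]
But $v<1450/3$ and $B_{2.01}(1450/3)>0.001$. This contradiction completes the proof of Proposition \ref{bound}.

\end{document}
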